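# A Short Proof of Oblivious Sketching for High-Degree Polynomial Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The feature vectors of the degree-$p$ polynomial kernel on $\mathbb R^d$ have $d^p$ coordinates, far too many to write down. Ahle, Kapralov, Knudsen, Pagh, Velingker, Woodruff and Zandieh showed that a binary tree of small random sketches compresses these vectors obliviously, in input sparsity time, to a dimension polynomial in $p$. Their three main theorems make different trade-offs between the degree, the statistical dimension $s_\lambda$ and the failure probability, and each has its own proof.

We derive all three from one moment inequality. The idea is that the Gram matrix of the data, with its trace appended as an extra diagonal entry, is a martingale along the tree whose steps are controlled by its own norm. The only concentration result we import is the matrix Rosenthal inequality. The argument also removes the trade-off: $\widetilde O(p\,s_\lambda/\varepsilon^2)$ rows suffice with high probability, in place of $\widetilde O(p\,s_\lambda^2/\varepsilon^2)$ or $\widetilde O(p^4s_\lambda/\varepsilon^2)$.

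## 1 Introduction

Let $X\in\mathbb R^{d\times n}$ have columns $x_1,\dots,x_n$, and let $A\in\mathbb R^{d^p\times n}$ have columns $x_i^{\otimes p}$. Then $A^\top A$ is the polynomial kernel matrix, with entries $\langle x_i,x_j\rangle^p$. Kernel ridge regression and low rank approximation become much cheaper if $A$ is replaced by a *sketch* $\Pi A$ with few rows. The random matrix $\Pi$ should be chosen without looking at the data, and it should be applicable without forming $A$.

The TensorSketch of Pham and Pagh [PP13, ANW14] does this with a number of rows exponential in $p$. Ahle et al. [AKK+20] made the dependence polynomial by sketching two tensor factors at a time. Their algorithm takes a few lines, but they analyze it three times: by second moments, by high scalar moments, and by matrix tail bounds. This suggests a question.

> *Is there one short argument that gives all the guarantees of the tree sketch?*

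### 1.1 Our Contributions

We give such an argument. The guarantees in question are the following.

**Definition 1 (Statistical Dimension).** For $K\succeq0$ and $\lambda\ge0$, let $s_\lambda(K)=\operatorname{tr}\big(K(K+\lambda I)^{+}\big)$, where $+$ denotes the pseudoinverse.

**Definition 2 (Oblivious Subspace Embedding).** A random matrix $\Pi$ with $N$ columns is an $(\varepsilon,\delta,\mu,N,n)$-OSE if, whenever $\lambda\ge0$ and $A\in\mathbb R^{N\times n}$ satisfy $s_\lambda(A^\top A)\le\mu$, with probability at least $1-\delta$ we have
$$(1-\varepsilon)(A^\top A+\lambda I)\preceq(\Pi A)^\top\Pi A+\lambda I\preceq(1+\varepsilon)(A^\top A+\lambda I).$$

**Definition 3 (Approximate Matrix Product).** A random matrix $\Pi$ has the $(\varepsilon,\delta)$-approximate matrix product property if, for all fixed $Y,Z$, with probability at least $1-\delta$ we have
$$\|Y^\top\Pi^\top\Pi Z-Y^\top Z\|_F\le\varepsilon\|Y\|_F\|Z\|_F .$$

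The tree sketch $\Pi^p\in\mathbb R^{m\times d^p}$ is described in Section 3. It has a target dimension $m$ and a sparsity $s\le m$, both powers of two.

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Let $n,p,d$ be positive integers, $\varepsilon,\delta\in(0,1)$ and $\mu\ge1$. Suppose that either*

**(1)** *$s=1$ and $m\ge C_0\,p\,\mu^2/(\varepsilon^2\delta)$, or*

**(2)** *$s\ge C_0\sqrt p\;\varepsilon^{-1}\log^{7/2}(2\mu d/\delta)$ and $m\ge\mu s^2$.*

*Then $\Pi^p$ is an $(\varepsilon,\delta,\mu,d^p,n)$-OSE and has the $(\varepsilon,\delta)$-approximate matrix product property. If $A$ has columns $x_i^{\otimes p}$, then $\Pi^pA$ can be computed in time $O(pnm\log m+ps\operatorname{nnz}(X))$.*

Taking $\mu=s_\lambda$ for embeddings and $\mu=1$ for matrix products gives the three main theorems of [AKK+20]. In the table, every running time is $O(pnm\log m)$ plus $\operatorname{nnz}(X)$ times the last column.

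| | Failure probability | Rows for OSE | Rows for matrix product | Time per nonzero |
|---|---|---|---|---|
| [AKK+20, Thm. 1] | $1/10$ | $O(ps_\lambda^2/\varepsilon^2)$ | $O(p/\varepsilon^2)$ | $O(p)$ |
| **Theorem 1(1)** | $1/10$ | $O(ps_\lambda^2/\varepsilon^2)$ | $O(p/\varepsilon^2)$ | $O(p)$ |
| [AKK+20, Thm. 2] | $1/\mathrm{poly}(n)$ | $\widetilde O(ps_\lambda^2/\varepsilon^2)$ | $\widetilde O(p/\varepsilon^2)$ | $\widetilde O(p^{3/2}s_\lambda/\varepsilon)$ |
| [AKK+20, Thm. 3] | $1/\mathrm{poly}(n)$ | $\widetilde O(p^4s_\lambda/\varepsilon^2)$ | not stated | $\widetilde O(p^5/\varepsilon^2)$ |
| **Theorem 1(2)** | $1/\mathrm{poly}(n)$ | $\widetilde O(ps_\lambda/\varepsilon^2)$ | $\widetilde O(p/\varepsilon^2)$ | $\widetilde O(p^{3/2}/\varepsilon)$ |

As in [AKK+20], $\widetilde O$ hides powers of $\log(nd/\varepsilon)$, and in running times also the factor $\log m$ of a fast transform. We have not optimized the logarithms. The degenerate ranges $s_\lambda<1$ and $\varepsilon\ge1$ are treated at the end of Section 4. Section 5 deduces the application to the Gaussian kernel, also with better bounds.

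### 1.2 Technical Overview

The tree sketch is a product of $O(p)$ independent matrices of the form $I\otimes S\otimes I$, where $S$ is a small base sketch. One must bound the error of a single factor, and then bound how the errors accumulate.

**The earlier analysis.** In [AKK+20], accumulation is handled by a variance recursion for the first theorem, by decoupling of tangent sequences for the second, and by a union bound for the third. Each needs its own estimates for the base sketches. The first two rely on known moment bounds for TensorSketch and for sparse Johnson–Lindenstrauss matrices. The third conditions on an event for each of up to $d^{\Theta(p)}$ slices of the data, corrects the resulting bias, and applies the matrix Bernstein inequality.

**Accumulation of errors.** Each factor is unbiased, so the Gram matrix $G$ of the partly sketched data is a martingale. The size of its next step depends only on $\|G\|_{op}$ and $\operatorname{tr}G$. The block diagonal matrix $G\oplus(\operatorname{tr}G/\mu)$ is therefore a martingale whose steps are small relative to its own norm. In Schatten norms martingale steps add in squares, so the whole tree loses only a factor of about $\sqrt p$.

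**A single factor.** For both base sketches, the sketched Gram matrix is an average of independent matrices, in one case after fixing some signs. We apply the matrix Rosenthal inequality and bound every term by a trace. The size of the identity factors never appears, so nothing has to be truncated and there is no union bound over slices.

### 1.3 Related Work

**Sketches for tensor products.** The tree, its factorization, the TensorSRHT and the Khintchine-type bound (5) below are from [AKK+20]. So is the observation that, for a single vector, the errors of the factors add like a random walk. Lemma 4 is a matrix version of that observation.

Song et al. [SWYZ21] speed up the tree on dense data, and Woodruff and Zandieh [WZ22] use data-dependent sampling. Cazeaux, Dupuy and Figueroa Justiniano [CDF26] follow the moment method of [AKK+20] to obtain tensor train embeddings of dimension linear in both the order and the subspace dimension. Their cores are dense Gaussian tensors, which do not give the running times above. See [CEMT26] for a fourth-moment analysis of Gaussian tensor trains and [BM26] for Khatri–Rao sketches. We know of no earlier result with both the dimension and the running time of Theorem 1(2).

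**Base sketches.** Our leaf sketch is the block construction of Kane and Nelson [KN14], an instance of OSNAP [NN13]. Without the identity factors, sharper embedding bounds than ours are known for it [Coh16, Hei26]. Its variance computation below is a block version of the usual one for CountSketch. Hadamard sketches go back to [AC06], and their analysis by matrix concentration is standard [Tro11].

**Moment methods.** Cohen, Nelson and Woodruff [CNW16] use moments of the spectral error, and measure it against a combination of the operator and Frobenius norms, as we do. The passage from moments to matrix products follows [KN14]. The use of uniform smoothness to control a product of random matrices one factor at a time is due to Huang, Niles-Weed, Tropp and Ward [HNTW22].

### 1.4 Organization

Section 2 fixes notation and Section 3 describes the sketch. Section 4 proves Theorem 1. Section 5 treats the Gaussian kernel.

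## 2 Preliminaries

We write $\otimes$ for the Kronecker product, $\oplus$ for the block diagonal sum and $|x|$ for Euclidean length. The vector $\operatorname{vec}(U)$ lists the entries of $U$ row by row, so that $(M\otimes I)\operatorname{vec}(U)=\operatorname{vec}(MU)$. Powers are taken before traces: $\operatorname{tr}(B)^r$ means $\operatorname{tr}(B^r)$. The letter $C$ denotes an absolute constant that may change from line to line. All random matrices take finitely many values.

Throughout, $t\ge2$ is an even integer. For a random matrix $Y$ we use the norm
$$\|Y\|_t=\big(\mathbb E\operatorname{tr}(Y^\top Y)^{t/2}\big)^{1/t}.$$
For a scalar or a vector this is the $L^t$ norm of $|Y|$. We have $\mathbb E\|Y\|_{op}^t\le\|Y\|_t^t$ and $\|Y^\top Y\|_t=\|Y\|_{2t}^2$.

The error of a sketch $M$ on a matrix $U$ is
$$\Delta(M,U)=U^\top M^\top MU-U^\top U.$$

## 3 Construction of the Sketch

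We use Algorithm 1 of [AKK+20], with the same two base sketches in both cases of Theorem 1.

**Definition 4 (OSNAP).** A CountSketch with $b$ rows is the matrix $B=\sum_{i=1}^d\sigma_ie_{h(i)}e_i^\top$, where the signs $\sigma_i\in\{\pm1\}$ and the indices $h(i)\in[b]$ are independent and uniform. If $d>m$, the leaf sketch $T\in\mathbb R^{m\times d}$ is $s^{-1/2}$ times a vertical stack of $s$ independent CountSketches with $b=m/s$ rows each. If $d\le m$, then $T$ just pads its input with zeros.

**Definition 5 (TensorSRHT).** Let $H\in\{\pm1\}^{m\times m}$ be the Walsh–Hadamard matrix, and let $D_1,D_2$ be diagonal matrices of independent uniform signs. The node sketch $S\in\mathbb R^{m\times m^2}$ consists of $m$ independent uniformly chosen rows of $HD_1\otimes HD_2$, scaled by $m^{-1/2}$.

**The algorithm.** Take a complete binary tree with $\bar p=2^{\lceil\log_2p\rceil}$ leaves. Put independent copies of $T$ at the leaves and of $S$ at the internal nodes. On input $x\in\mathbb R^d$, each node applies its own sketch as follows.

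1. The first $p$ leaves output $Tx$, and the other leaves output $Te_1$.
2. An internal node whose children output $y$ and $z$ outputs $S(y\otimes z)$.
3. The result is the output of the root.

A leaf takes time $O(m+s\operatorname{nnz}(x))$. An internal node takes time $O(m\log m)$, since it computes $HD_1y$ and $HD_2z$ and multiplies $m$ pairs of entries. This gives the running time in Theorem 1.

Evaluate the nodes one at a time, and keep track of the tensor product of all current vectors. Each evaluation multiplies this tensor by a matrix $I\otimes T\otimes I$ or $I\otimes S\otimes I$. The result is therefore $\Pi^px^{\otimes p}$, where
$$\Pi^p=M_L\cdots M_1J,\qquad L=2\bar p-1<4p. \tag{1}$$
Here the $M_j$ are independent matrices of these two forms, and $J$ is the isometry $v\mapsto v\otimes e_1^{\otimes(\bar p-p)}$.

## 4 Linear Dependence on the Degree and the Statistical Dimension

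Fix $t$ and $\mu\ge1$. Call a deterministic matrix $U$, with any number of columns, *admissible* if $\|U\|_{op}\le1$ and $\|U\|_F^2\le\mu$.

**Definition 6 (Spectral Moment Property).** A random matrix $M$ has the *spectral moment property with error $\eta$* if $\mathbb E M^\top M=I$ and
$$\|\Delta(M\otimes I_k,U)\|_t\le\eta$$
for every $k\ge1$ and every admissible $U$ with the right number of rows.

Permuting the rows of $U$ preserves admissibility. So if $M$ has this property, then $I\otimes M\otimes I$ has it with the same error.

### 4.1 Matrix Concentration Tools

The first tool is the uniform smoothness of Schatten norms [BCL94, RX16]; see also [HNTW22, Proposition 4.3]. For even $t$ the standard proof is short, and we include it.

**Lemma 2.** *If $Y_1,Y_2,\dots$ is a finite martingale difference sequence of matrices, then $\|\sum_jY_j\|_t^2\le t\sum_j\|Y_j\|_t^2$.*

*Proof.* Replacing each matrix $Y$ by $\left(\begin{smallmatrix}0&Y\\Y^\top&0\end{smallmatrix}\right)$ multiplies all norms by $2^{1/t}$, so we may assume symmetry. By induction it suffices to show that $\|X+Y\|_t^2\le\|X\|_t^2+t\|Y\|_t^2$ when $\mathbb E[Y\mid X]=0$ and $X$ is not identically zero.

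For real $z$, put $Z=X+zY$ and $f(z)=\mathbb E\operatorname{tr}Z^t$. The condition on $Y$ gives $f>0$ and $f'(0)=0$. By Hölder's inequality,
$$f''=t\sum_{a=0}^{t-2}\mathbb E\operatorname{tr}\big(Z^aYZ^{t-2-a}Y\big)\le t^2f^{1-2/t}\|Y\|_t^2 .$$
Since $2/t\le1$, we get $(f^{2/t})''\le\frac2tf^{2/t-1}f''\le2t\|Y\|_t^2$. Now apply Taylor's theorem to $f^{2/t}$ on $[0,1]$. ∎

The second tool is the moment counterpart of the matrix Bernstein inequality.

**Lemma 3 (Matrix Rosenthal inequality; [JZ13, Theorem 0.4], see also [MJC+14, Corollary 7.4]).** *If the $Y_i$ are independent random matrices of the same size with mean zero, then*
$$\Big\|\sum_iY_i\Big\|_t^t\le(Ct)^t\Big[\operatorname{tr}\Big(\sum_i\mathbb EY_iY_i^\top\Big)^{t/2}+\operatorname{tr}\Big(\sum_i\mathbb EY_i^\top Y_i\Big)^{t/2}+\sum_i\|Y_i\|_t^t\Big].$$

The references treat square matrices, and padding with zeros gives the rectangular case.

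In particular, let $R_1,\dots,R_N$ be independent copies of a random symmetric matrix $R$, and write $\operatorname{Var}R=\mathbb E(R-\mathbb ER)^2$. Since $\|R-\mathbb ER\|_t\le2\|R\|_t$,
$$\Big\|\frac1N\sum_{\ell}R_\ell-\mathbb ER\Big\|_t^t\le(Ct)^t\Big[N^{-t/2}\operatorname{tr}(\operatorname{Var}R)^{t/2}+N^{1-t}\|R\|_t^t\Big]. \tag{2}$$
For $t=2$ the left side equals $N^{-1}\operatorname{tr}\operatorname{Var}R$, so the second term can be dropped.

### 4.2 Composing Sketches

**Lemma 4.** *Let $M_1,\dots,M_L$ be independent and have the spectral moment property with error $\eta$, where $4\eta\sqrt{tL}\le1$. Then for every admissible $U$,*
$$\|\Delta(M_L\cdots M_1,U)\|_t\le4\eta\sqrt{tL}.$$

*Proof.* For a matrix $V$ define
$$\Gamma(V)=V^\top V\oplus\big(\|V\|_F^2/\mu\big).$$
Thus $V$ is admissible exactly when $\|\Gamma(V)\|_{op}\le1$. In that case the single column $v=\operatorname{vec}(V)/\sqrt\mu$ is also admissible, and
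$$\Gamma(M_jV)-\Gamma(V)=\Delta(M_j,V)\oplus\Delta(M_j\otimes I,v).$$
Both blocks have norm at most $\eta$. By rescaling, every fixed $V$ satisfies
$$\|\Gamma(M_jV)-\Gamma(V)\|_t\le2\eta\,\|\Gamma(V)\|_{op}. \tag{3}$$

Let $\Gamma_j=\Gamma(M_j\cdots M_1U)$. This is a martingale because $\mathbb EM_j^\top M_j=I$. Apply (3) conditionally on $M_1,\dots,M_{j-1}$. Since $\|\Gamma_0\|_{op}\le1$, we obtain
$$\|\Gamma_j-\Gamma_{j-1}\|_t\le2\eta\big(\mathbb E\|\Gamma_{j-1}\|_{op}^t\big)^{1/t}\le2\eta\big(1+\|\Gamma_{j-1}-\Gamma_0\|_t\big).$$

Suppose that $\|\Gamma_i-\Gamma_0\|_t\le1$ for all $i<j$. Then each of the first $j$ steps has norm at most $4\eta$, and Lemma 2 gives $\|\Gamma_j-\Gamma_0\|_t\le4\eta\sqrt{tj}\le1$. By induction this holds for all $j\le L$. The first block of $\Gamma_L-\Gamma_0$ is $\Delta(M_L\cdots M_1,U)$. ∎

It remains to check the two base sketches. We assume $m\ge\mu$, which holds in both cases of Theorem 1. Then
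$$m^{1-t}\mu^t=\mu(\mu/m)^{t-1}\le\mu(\mu/m)^{t/2}. \tag{4}$$

### 4.3 Spectral Moment Property of TensorSRHT

**Lemma 5.** *The node sketch $S$ has the spectral moment property with $\eta^t=(Ct^3)^t\,\mu(\mu/m)^{t/2}$.*

*Proof.* Let $\rho^\top$ be a uniformly chosen row of $HD_1\otimes HD_2$. Write $\mathbb E_\rho$ and $\operatorname{Var}_\rho$ for the mean and variance with $D_1,D_2$ fixed. Since $H^\top H=mI$, we have $\mathbb E_\rho\,\rho\rho^\top=I$, and so $\mathbb ES^\top S=I$. For an admissible $U$ put
$$V=(\rho^\top\otimes I_k)U,\qquad R=V^\top V,\qquad w=\operatorname{tr}R=\|V\|_F^2 .$$
Given $D_1,D_2$, the error $\Delta(S\otimes I_k,U)$ is the average of $m$ independent copies of $R$, minus their mean $\mathbb E_\rho R=U^\top U\preceq I$.

We first bound $w$. For a fixed row index, $\rho=\xi\otimes\zeta$, where $\xi$ and $\zeta$ are independent uniform sign vectors. Cut $U$ into $m^2$ blocks $U_{ij}$ of $k$ rows each, so that $V=\sum_{i,j}\xi_i\zeta_jU_{ij}$, and let $u_{ij}=\operatorname{vec}(U_{ij})$. Two applications of Lemma 2 to vectors give
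$$\|w\|_t=\Big\|\sum_i\xi_i\sum_j\zeta_ju_{ij}\Big\|_{2t}^2\le2t\sum_i\Big\|\sum_j\zeta_ju_{ij}\Big\|_{2t}^2\le4t^2\sum_{i,j}|u_{ij}|^2\le4t^2\mu. \tag{5}$$

Next we bound both terms of (2) by moments of $w$. Since $R\succeq0$, we have $\operatorname{tr}R^t\le w^t$ and $\operatorname{Var}_\rho R\preceq\mathbb E_\rho R^2\preceq\mathbb E_\rho[wR]$. For a unit vector $v$, the nonnegative weight $v^\top Rv$ has mean at most $1$. Hölder's inequality therefore gives
$$\big(v^\top(\operatorname{Var}_\rho R)\,v\big)^{t/2}\le\big(\mathbb E_\rho[w\,v^\top Rv]\big)^{t/2}\le\mathbb E_\rho\big[w^{t/2}\,v^\top Rv\big].$$
Summing over an orthonormal eigenbasis of $\operatorname{Var}_\rho R$ yields $\operatorname{tr}(\operatorname{Var}_\rho R)^{t/2}\le\mathbb E_\rho w^{t/2+1}$.

Apply (2) with $D_1,D_2$ fixed, and then average over them. By (5) and $t/2+1\le t$,
$$\|\Delta(S\otimes I_k,U)\|_t^t\le(Ct)^t\big[m^{-t/2}\,\mathbb Ew^{t/2+1}+m^{1-t}\,\mathbb Ew^t\big]\le(Ct^3)^t\big[\mu(\mu/m)^{t/2}+m^{1-t}\mu^t\big].$$
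Inequality (4) finishes the proof. ∎

### 4.4 Spectral Moment Property of OSNAP

**Lemma 6.** *The leaf sketch $T$ has the spectral moment property with*
$$\eta^t=(Ct^3)^t\big[\mu(\mu/m)^{t/2}+\mu d\,s^{-t}\big].$$
*For $t=2$ the second term can be dropped.*

*Proof.* If $d\le m$ then $T^\top T=I$ and there is no error, so assume $d>m$. A CountSketch $B$ satisfies $\mathbb EB^\top B=I$, and hence $\mathbb ET^\top T=I$. Cut an admissible $U$ into blocks $U_1,\dots,U_d$ of $k$ rows each, and put
$$G=\sum_iU_i^\top U_i=U^\top U,\qquad Q=\sum_iU_iU_i^\top .$$
Then $G\preceq I$ and $\operatorname{tr}Q=\operatorname{tr}G\le\mu$. Let
$$V=(B\otimes I_k)U=\sum_i\sigma_i\,e_{h(i)}\otimes U_i,\qquad R=V^\top V .$$
The error $\Delta(T\otimes I_k,U)$ is the average of $s$ independent copies of $R$, minus their mean $G$. We bound the two terms of (2).

*The variance.* We have
$$R-G=\sum_{i<j}\sigma_i\sigma_j\,\mathbf 1[h(i)=h(j)]\,\big(U_i^\top U_j+U_j^\top U_i\big).$$
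The products $\sigma_i\sigma_j$ are orthonormal and independent of $h$. Also $(Z+Z^\top)^2\preceq2ZZ^\top+2Z^\top Z$ for every square matrix $Z$. Hence
$$\operatorname{Var}R=\frac1b\sum_{i<j}\big(U_i^\top U_j+U_j^\top U_i\big)^2\preceq\frac2b\sum_iU_i^\top QU_i\preceq\frac{2\mu}b\,G .$$
Since $\operatorname{tr}G^{t/2}\le\mu$ and $sb=m$, it follows that
$$s^{-t/2}\operatorname{tr}(\operatorname{Var}R)^{t/2}\le\mu(2\mu/m)^{t/2}.$$
This settles the case $t=2$.

*The $t$-th moment.* The summands $Y_i=\sigma_ie_{h(i)}\otimes U_i$ of $V$ are independent and have mean zero. They satisfy
$$\sum_i\mathbb EY_iY_i^\top=\frac1b\,I_b\otimes Q,\qquad\sum_iY_i^\top Y_i=G,\qquad\sum_i\|Y_i\|_{2t}^{2t}=\sum_i\operatorname{tr}(U_i^\top U_i)^t\le\mu,$$
where the last bound uses $U_i^\top U_i\preceq I$. Lemma 3 with exponent $2t$ gives
$$s^{1-t}\|R\|_t^t=s^{1-t}\|V\|_{2t}^{2t}\le(Ct)^{2t}s^{1-t}\big[b^{1-t}\mu^t+2\mu\big]=(Ct)^{2t}\big[m^{1-t}\mu^t+2\mu s^{1-t}\big].$$

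Substitute both bounds into (2), and use (4) and $s\le m<d$. ∎

### 4.5 Proof of Theorem 1

**The moment inequality.** We show that, for a suitable $t$ and every admissible $U$,
$$\|\Delta(\Pi^p,U)\|_t\le\varepsilon\delta^{1/t}. \tag{6}$$
The matrix $JU$ is admissible and has the same Gram matrix as $U$. By (1) and Lemma 4, it suffices that both base sketches have an error $\eta$ with $8\eta\sqrt{tp}\le\varepsilon\delta^{1/t}$.

In case (1), take $t=2$. Lemmas 5 and 6 give $\eta=C\mu/\sqrt m$, which suffices when $C_0$ is large.

In case (2), let $t$ be the least even integer with $2^t\ge2\mu d/\delta$. Then $\delta^{1/t}\ge1/2$. Since $\mu/m\le s^{-2}$, both $\mu(\mu/m)^{t/2}$ and $\mu d\,s^{-t}$ are at most $(2/s)^t$. Lemmas 5 and 6 give $\eta=Ct^3/s$, which again suffices when $C_0$ is large.

**Oblivious subspace embedding.** Suppose $s_\lambda(A^\top A)\le\mu$. Put $W=(A^\top A+\lambda I)^{1/2}$ and $U=AW^+$. Then $A=UW$, $\|U\|_{op}\le1$ and $\|U\|_F^2=s_\lambda(A^\top A)$, so $U$ is admissible. By (6) and Markov's inequality, $\|\Delta(\Pi^p,U)\|_{op}\le\varepsilon$ with probability at least $1-\delta$. In that event $\Delta(\Pi^p,A)=W\Delta(\Pi^p,U)W$ lies between $-\varepsilon W^2$ and $\varepsilon W^2$, as Definition 2 requires.

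**Approximate matrix product.** Put $E=(\Pi^p)^\top\Pi^p-I$. Unit vectors are admissible, so (6) gives $\|v^\top Ev\|_t\le\varepsilon\delta^{1/t}|v|^2$ for every $v$. For unit vectors $y,z$, the identity
$$4y^\top Ez=(y+z)^\top E(y+z)-(y-z)^\top E(y-z)$$
then gives $\|y^\top Ez\|_t\le\varepsilon\delta^{1/t}$. If $Y$ and $Z$ have columns $y_i$ and $z_j$, the triangle inequality in $L^{t/2}$ yields
$$\big(\mathbb E\|Y^\top EZ\|_F^t\big)^{2/t}\le\sum_{i,j}\|y_i^\top Ez_j\|_t^2\le\varepsilon^2\delta^{2/t}\|Y\|_F^2\|Z\|_F^2 .$$
Markov's inequality gives Definition 3. The running time was established in Section 3. ∎

**Remark (remaining parameter values).** The statements in [AKK+20] allow all $\varepsilon,\mu>0$ and all sufficiently large $m$. Any larger number of rows is obtained by padding with zeros, and we may assume $\mu\le n$ because $s_\lambda\le n$.

The embedding argument needs only $\|\Delta(\Pi^p,U)\|_{op}\le\varepsilon$. If $\varepsilon\ge\min(1,\mu)$, the zero map achieves this, and for $\varepsilon\ge1$ it also satisfies Definition 3. If $\varepsilon<\mu<1$, apply (6) to $U/\sqrt\mu$, with $(\varepsilon/\mu,1)$ in place of $(\varepsilon,\mu)$. This leaves the bound on $m$ in case (1) unchanged. In case (2) it gives $m=\widetilde O(p\mu^2/\varepsilon^2)$ and $s=\widetilde O(\sqrt p\,\mu/\varepsilon)$. These values are within the bounds of the table.

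## 5 Oblivious Subspace Embedding for the Gaussian Kernel

Following [AKK+20], we sketch the terms of a truncated Taylor series. Their bounds are $\widetilde O(q^5s_\lambda/\varepsilon^2)$ rows and time $\widetilde O\big(q^6\varepsilon^{-2}(ns_\lambda+\operatorname{nnz}(X))\big)$, with $q$ as below.

**Corollary 7.** *Suppose $|x_i|\le r$ for all $i$, and let $K_{ij}=e^{-|x_i-x_j|^2/2}$. Let $\lambda>0$, $\varepsilon\in(0,1)$ and $s_\lambda(K)\le\mu\le n$, and let $q\ge3r^2+\log_2\frac{2n}{\varepsilon\lambda}$ be a positive integer. In time $\widetilde O\big(q^4\varepsilon^{-2}n\mu+q^3\varepsilon^{-1}\operatorname{nnz}(X)\big)$ one can compute a matrix $Z$ with $\widetilde O(q^3\mu/\varepsilon^2)$ rows such that, with probability $1-1/\mathrm{poly}(n)$,*
$$(1-\varepsilon)(K+\lambda I)\preceq Z^\top Z+\lambda I\preceq(1+\varepsilon)(K+\lambda I).$$
*The columns of $Z$ are the images of the $x_i$ under one oblivious random map.*

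*Proof.* Assume $\mu\ge1$; smaller $\mu$ is handled by the rescaling in the remark above. Let $A_\ell$ have columns $e^{-|x_i|^2/2}x_i^{\otimes\ell}/\sqrt{\ell!}$, so that $K=\sum_{\ell\ge0}A_\ell^\top A_\ell$. Put $W=(K+\lambda I)^{1/2}$ and $U_\ell=A_\ell W^{-1}$. The matrix $\sum_\ell U_\ell^\top U_\ell=W^{-1}KW^{-1}$ has norm at most $1$ and trace at most $\mu$, so every $U_\ell$ is admissible.

Let $Z$ be the vertical stack of $A_0,\Pi^1A_1,\dots,\Pi^qA_q$. The sketches are independent and are chosen as in case (2) of Theorem 1, with $\delta=1/\mathrm{poly}(n)$ and accuracy $\varepsilon/(2\sqrt{tq})$. The exponent $t$ depends only on $\mu,d,\delta$, so it is the same for all of them. Each sketch has $s=\widetilde O(q/\varepsilon)$ and $m=\widetilde O(q^2\mu/\varepsilon^2)$, which gives the stated size and time. Now
$$W^{-1}(Z^\top Z-K)W^{-1}=\sum_{\ell=1}^q\Delta(\Pi^\ell,U_\ell)-\sum_{\ell>q}U_\ell^\top U_\ell .$$
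The terms of the first sum are independent and have mean zero. By Lemma 2, (6) and Markov's inequality, this sum has operator norm at most $\varepsilon/2$ with probability at least $1-\delta$. The second sum is positive semidefinite, with trace at most
$$\frac n\lambda\sum_{\ell>q}\frac{r^{2\ell}}{\ell!}\le\frac n\lambda\,2^{-q}e^{2r^2}\le\frac\varepsilon2 .$$
Hence $Z^\top Z-K$ lies between $-\varepsilon W^2$ and $\varepsilon W^2$ with probability at least $1-\delta$. ∎
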